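\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\IRS}{IRS}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\id}{id}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{A short proof of the testability of amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finitely-generated amenable group is Benjamini--Schramm rigid (Becker--Lubotzky--Mosheiff), and such a group is stable in permutations exactly when all of its invariant random subgroups are co-sofic (Becker--Lubotzky--Thom). We prove both statements directly from F\o lner's criterion, using neither the Ornstein--Weiss theorem nor the Newman--Sohler theorem. The argument is quantitative, and confirms a conjecture of Becker, Lubotzky and Mosheiff on query complexity.
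\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short, self-contained proof of the main positive result of Becker, Lubotzky and Mosheiff's \emph{Testability in group theory}, the characterization of rigidity and stability for amenable groups \cite[Thm.~1.14]{BLM22}. The existing proof passes through two substantial theorems, one from ergodic theory and one from property testing. Ours uses one random partition and a variance estimate.

The motivating question is algorithmic. One is given permutations of $[n]=\{1,\dots,n\}$ and a system of equations, such as $\mathsf{XY=YX}$, and may inspect only a bounded number of entries. Can one tell a solution from a tuple that is far from all solutions? A few entries reveal only local statistics. So the question is whether a tuple whose local statistics resemble those of a solution must be close to a solution.

Throughout, $S$ is a set of $k\ge1$ letters, $F_S$ is the free group on $S$, and $\pi\colon F_S\to\Gamma$ is an epimorphism. We view $\Gamma$-sets as $F_S$-sets via $\pi$. Write $d$ for the normalized Hamming metric on $\Sym(n)$ and $\dTV$ for total-variation distance. For $f\colon\Gamma\to\Sym(n)$ and a finite $Q\subseteq\Gamma$, let $N_{f,Q}$ be the law of $\{\gamma\in Q\mid f(\gamma)x=x\}$, with $x$ uniform in $[n]$.

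\begin{definition}
Functions $f_\ell\colon\Gamma\to\Sym(n_\ell)$, $n_\ell\to\infty$, form an \emph{asymptotic homomorphism} if $d(f_\ell(\gamma\gamma'),f_\ell(\gamma)f_\ell(\gamma'))\to0$ for all $\gamma,\gamma'\in\Gamma$. It is \emph{correctable} if there are homomorphisms $h_\ell\colon\Gamma\to\Sym(n_\ell)$ with $d(f_\ell(\gamma),h_\ell(\gamma))\to0$ for all $\gamma$.
\begin{enumerate}
\item $\Gamma$ is \emph{stable} if every asymptotic homomorphism is correctable.
\item $\Gamma$ is \emph{Benjamini--Schramm rigid} (\emph{BS-rigid}) if an asymptotic homomorphism $(f_\ell)$ is correctable whenever there are homomorphisms $g_\ell\colon\Gamma\to\Sym(n_\ell)$ with $\dTV(N_{f_\ell,Q},N_{g_\ell,Q})\to0$ for every finite $Q\subseteq\Gamma$.
\end{enumerate}
\end{definition}

Let $\IRS(\Gamma)$ be the space of \emph{invariant random subgroups}, that is, of conjugation-invariant Borel probability measures on the compact space of subgroups of $\Gamma$. Such a measure is \emph{co-sofic} if it is a weak-$*$ limit of invariant random subgroups concentrated on finite-index subgroups.

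\begin{theorem}[{\cite[Thm.~1.14]{BLM22}}]\label{thm:main}
For a finitely-generated amenable group $\Gamma$:
\begin{enumerate}
\item \cite{BLM21} $\Gamma$ is BS-rigid.
\item \cite{BLT} $\Gamma$ is stable if and only if every $\mu\in\IRS(\Gamma)$ is co-sofic.
\end{enumerate}
\end{theorem}

The proof rests on an inequality that holds for all finitely-generated groups. For $F_S$-sets $X$ and $Y$ of size $n$, let
\[
d_S(X,Y)=\min_f\frac1n\bigl|\{(s,y)\in S\times Y\mid f(sy)\ne sf(y)\}\bigr|,
\]
where $f$ ranges over the bijections $Y\to X$. For a finite $P\subseteq F_S$, let $N_{X,P}$ be the law of $\Stab_{F_S}(x)\cap P$, with $x$ uniform in $X$. For a nonempty finite $\Phi\subseteq\Gamma$, put
\[
\beta(\Phi)=\frac1{|\Phi|}\sum_{s\in S}|\Phi\sd\Phi\pi(s)|.
\]

\begin{theorem}\label{thm:ineq}
For every nonempty finite $\Phi\subseteq\Gamma$ there are a finite $P\subseteq F_S$ and a constant $C$ such that, for every $n$, every $F_S$-set $X$ of size $n$ and every $\Gamma$-set $Y$ of size $n$,
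\[
d_S(X,Y)\le\beta(\Phi)+k\cdot\dTV(N_{X,P},N_{Y,P})+\frac{C}{\sqrt n}.
\]
\end{theorem}

Amenability enters only through F\o lner's criterion: for every finite $Q\subseteq\Gamma$ and $\eta>0$, some nonempty finite $\Phi$ satisfies $\sum_{\gamma\in Q}|\gamma\Phi\sd\Phi|\le\eta|\Phi|$. Taking inverses gives $\inf_\Phi\beta(\Phi)=0$.

\subsection{Earlier work}
The proofs in \cite{BLM21,BLT} have two stages. First, the Ornstein--Weiss theorem \cite{OW} shows that the finite $\Gamma$-sets are hyperfinite: they fall into bounded pieces when few edges are removed. Second, the Newman--Sohler theorem \cite{NS,Elek} shows that hyperfinite graphs with close local statistics are close.

Short routes through the first stage are known, due to Marks \cite{Marks} and to Elek and Tim\'ar \cite{ET}. They leave the second stage in place. Its difficulty is to pass from the mere existence of a good partition to a partition whose pieces can be counted from local statistics. This is done by the partition oracle of \cite{HKNO}, or by Elek's equipartition theorem \cite{Elek}.

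Our observation is that this passage can be skipped. The partition we use is the one in Elek and Tim\'ar's \cite[Lem.~2.2]{ET}, with independent labels in place of their Borel colourings. It applies Broder's minimum-label rule \cite{Broder} to sets of the kind in Yu's definition of property~A \cite{Yu}. This partition is local from the outset, and it makes sense on $X$ even though $X$ satisfies no relations. It remains only to pair off pieces of the same shape, as in the last step of \cite{NS}, and for this the cut edges have to be counted in $Y$ alone.

The ``only if'' half of Theorem~\ref{thm:main}(2) also requires that every invariant random subgroup of $\Gamma$ be a limit of finite $F_S$-sets, as shown in \cite{BLT}. We construct such sets directly from a F\o lner set, with no partition at all (Lemma~\ref{lem:realize}).

\subsection{Query complexity}
It is conjectured in \cite[Sec.~2.1]{BLM22} that a finite presentation of an amenable group can be tested with a number of queries controlled by $k$, the total length of the relators and the F\o lner function. The constants in Theorem~\ref{thm:ineq} are explicit enough to confirm this, with no dependence on the relators. Below, a \emph{query} to an $F_S$-set on $[n]$ asks for one value $s^{\pm1}x$.

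\begin{corollary}\label{cor:query}
Let $\Gamma$ be finitely presented and amenable, let $0<\eps\le1$, and let $m$ be the least size of a set $\Phi$ with $\beta(\Phi)\le\eps/4$. There is a randomized algorithm that makes at most $\eps^{-2}2^{O(k^2m^6)}$ queries to an $F_S$-set $X$ on $[n]$, and with probability at least $0.99$:
\begin{enumerate}
\item accepts, if $X$ is a $\Gamma$-set;
\item rejects, if $d_S(X,Y)\ge\eps$ for every $\Gamma$-set $Y$ of size $n$.
\end{enumerate}
\end{corollary}

\subsection{Groups with property $(\tau)$}
Theorem~\ref{thm:main} has a negative companion in \cite{BLM22}.

\begin{theorem}[{\cite[Thm.~1.15]{BLM22}}]\label{thm:tau}
Suppose that $\Gamma$ has property $(\tau)$.
\begin{enumerate}
\item \cite{BLM21} If its finite-index subgroups are infinite in number, it is not BS-rigid.
\item \cite{BL} If it is infinite and sofic, it is not stable.
\end{enumerate}
\end{theorem}

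For completeness, Section~\ref{sec:tau} proves this too, by counting points in orbits. The construction there comes from \cite{BL}, a combinatorial treatment already appears in \cite{BLM21}, and we claim no novelty for that section.

\section{Questions for further research}

The bound in Corollary~\ref{cor:query} is exponential in a power of $m$. One reason is that the algorithm learns the entire distribution $N_{X,P}$. Another is that it reads the entire input when $n$ is too small for Theorem~\ref{thm:ineq} to apply.

\begin{problem}
Can the number of queries be made polynomial in $k$, $m$ and $1/\eps$?
\end{problem}

See \cite[Question~5.3]{Bradford} for related questions about polynomial testability.

\section{Approximate actions and invariant random subgroups}

This section restates the definitions in terms of $F_S$-sets. Its contents are standard (cf.\ \cite[Sec.~7]{BLT}), and amenability plays no role in it.

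A sequence $(X_\ell)$ of finite $F_S$-sets with $|X_\ell|\to\infty$ is an \emph{approximate action} if each $w\in\ker\pi$ fixes a proportion $1-o(1)$ of $X_\ell$. A \emph{solution} for it is a sequence of $\Gamma$-sets $Z_\ell$ with $|Z_\ell|=|X_\ell|$ and $d_S(X_\ell,Z_\ell)\to0$. Write $w_X$ for the permutation of $X$ induced by $w\in F_S$. Since $d$ is bi-invariant, two $F_S$-sets $X,Z$ on the same points satisfy
\begin{equation}\label{eq:words}
d(w_X,w_Z)\le|w|\sum_{s\in S}d(s_X,s_Z).
\end{equation}

\begin{lemma}\label{lem:dictionary}
The group $\Gamma$ is stable if and only if every approximate action has a solution. It is BS-rigid if and only if an approximate action $(X_\ell)$ has a solution whenever there are $\Gamma$-sets $Y_\ell$ with
\begin{equation}\label{eq:same}
|Y_\ell|=|X_\ell|\quad\text{and}\quad\dTV(N_{X_\ell,P},N_{Y_\ell,P})\to0\quad\text{for every finite }P\subseteq F_S.
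\end{equation}
\end{lemma}

\begin{proof}
Given an asymptotic homomorphism $(f_\ell)$, let $s$ act on $X_\ell=[n_\ell]$ by $f_\ell(\pi(s))$. Bi-invariance gives $d(f_\ell(1),\id)\to0$ and $d(f_\ell(\gamma^{-1}),f_\ell(\gamma)^{-1})\to0$. By induction on $|w|$,
\begin{equation}\label{eq:correspond}
d\bigl(w_{X_\ell},f_\ell(\pi(w))\bigr)\to0\qquad\text{for all }w\in F_S,
\end{equation}
so $(X_\ell)$ is an approximate action. Conversely, given an approximate action, let $f_\ell(\gamma)$ be the action of a fixed preimage of $\gamma$. This is an asymptotic homomorphism, and \eqref{eq:correspond} holds again.

By \eqref{eq:words} and \eqref{eq:correspond}, $(f_\ell)$ is correctable exactly when $(X_\ell)$ has a solution. By \eqref{eq:correspond}, the condition $\dTV(N_{f_\ell,\pi(P)},N_{g_\ell,\pi(P)})\to0$ is equivalent to $\dTV(N_{X_\ell,P},N_{Y_\ell,P})\to0$, where $Y_\ell$ is the $\Gamma$-set defined by the homomorphism $g_\ell$.
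\end{proof}

For $\mu\in\IRS(\Gamma)$, let $N_{\mu,P}$ be the law of $\pi^{-1}(H)\cap P$ with $H\sim\mu$. Write $X_\ell\to\mu$ if $N_{X_\ell,P}\to N_{\mu,P}$ for every finite $P$. For $\Gamma$-sets this is weak-$*$ convergence of the stabilizer of a uniform point, so a limit of finite $\Gamma$-sets is co-sofic.

Every approximate action has a subsequence converging to some $\mu\in\IRS(\Gamma)$. Indeed, by compactness, the laws of $\Stab_{F_S}(x)$ converge along a subsequence. The limit is conjugation-invariant, and it is concentrated on the subgroups containing $\ker\pi$.

\begin{lemma}\label{lem:resize}
If $\mu$ is co-sofic and $n_\ell\to\infty$, there are $\Gamma$-sets $Y_\ell\to\mu$ with $|Y_\ell|=n_\ell$.
\end{lemma}

\begin{proof}
Fix a finite $P$ and $\eta>0$. Since $\Gamma$ has countably many finite-index subgroups, an invariant random subgroup concentrated on them is a countable convex combination of stabilizer laws of finite coset spaces. Truncating the sum and approximating the weights by rationals, we find a finite disjoint union $Y$ of coset spaces with $\dTV(N_{Y,P},N_{\mu,P})<\eta$. For large $n$, take $\lfloor n/|Y|\rfloor$ copies of $Y$ and add fixed points to reach size $n$. The distance is now less than $2\eta$. Finally, let $P\uparrow F_S$ and $\eta\to0$ slowly enough as $\ell\to\infty$.
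\end{proof}

\section{Proofs}

Suppose that a group acts on a set $X$. For a finite subset $A$ of the group and $x\in X$, we turn the multiset $Ax$ into a set by numbering repeated points:
\[
L_A(x)=\bigl\{(y,j)\in X\times\N\ \big|\ 1\le j\le|\{a\in A\mid ax=y\}|\bigr\}.
\]
Let the group act on $X\times\N$ through the first coordinate. Directly from the definition,
\begin{equation}\label{eq:L}
\begin{gathered}
|L_A(x)|=|A|,\qquad |L_A(x)\sd L_B(x)|\le|A\sd B|,\\
L_A(gx)=L_{Ag}(x),\qquad gL_A(x)=L_{gA}(x).
\end{gathered}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:ineq}}\label{sec:ineq}
Let $m=|\Phi|$, choose $A\subseteq F_S$ that $\pi$ maps bijectively onto $\Phi$, and put
\[
V=A^{-1}A,\qquad U=(A\cup S\cup\{1\})V,\qquad P=U^{-1}U.
\]

We partition any finite $F_S$-set $X$ at random as follows. Give the elements of $X\times[m]$ independent uniform labels in $[0,1]$, and let $c(x)$ be the element of $L_A(x)$ with the smallest label. The \emph{cells} are the nonempty fibres of $c$.

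If $c(x)=(y,j)$, the cell of $x$ lies in $A^{-1}y\subseteq Vx$, so it has at most $m$ points. The \emph{shape} of a cell is its isomorphism class as an $S$-labelled directed graph, with an edge $z\to sz$ whenever both ends lie in the cell. There are at most $M=m(m+1)^{km}$ shapes. Let $p_X(K)$ be the proportion of points of $X$ whose cell has shape $K$. Partition both $X$ and $Y$ in this way.

\smallskip
\emph{Step 1: few edges of $Y$ are cut.}
Call $(s,y)\in S\times Y$ \emph{cut} if $c(y)\ne c(sy)$. Since $Y$ is a $\Gamma$-set, $L_A(y)=L_\Phi(y)$ and $L_A(sy)=L_{\Phi\pi(s)}(y)$. The pair is cut only if the smallest label on the union of these two sets falls in their symmetric difference. By \eqref{eq:L}, this has probability at most $|\Phi\sd\Phi\pi(s)|/m$. So the expected number of cut pairs is at most $\beta(\Phi)n$.

\smallskip
\emph{Step 2: the law of the shape at $x$ depends only on $\Stab(x)\cap P$.}
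The cell of $x$ is $\{vx\mid v\in V,\ c(vx)=c(x)\}$, which is determined by the labels on $Ux\times[m]$. Let $x'$ be a point of any finite $F_S$-set with $\Stab(x')\cap P=\Stab(x)\cap P$. As $P=U^{-1}U$, the rule $\theta(ux)=ux'$ defines a bijection $Ux\to Ux'$. Couple the two labellings so that $\theta\times\id$ preserves labels.

For $v\in V$, the map $\theta\times\id$ sends $L_A(vx)$ onto $L_A(vx')$, and hence $c(vx)$ to $c(vx')$. Thus $\theta$ sends the cell of $x$ onto the cell of $x'$. It is an isomorphism between them because $V\cup SV\subseteq U$.

\smallskip
\emph{Step 3: the shapes have similar frequencies in $X$ and $Y$.}
By Step 2, $\E p_X$ and $\E p_Y$ are the images of $N_{X,P}$ and $N_{Y,P}$ under the same Markov kernel. Hence $\dTV(\E p_X,\E p_Y)\le\dTV(N_{X,P},N_{Y,P})$.

The shapes at $x$ and $z$ are independent unless $Ux$ meets $Uz$, that is, unless $z\in Px$. So $\Var p_X(K)\le|P|/n$ for each $K$, which gives $\E\,\dTV(p_X,\E p_X)\le\frac M2\sqrt{|P|/n}$. The same holds for $Y$, and therefore
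\[
\E\,\dTV(p_X,p_Y)\le\dTV(N_{X,P},N_{Y,P})+M\sqrt{|P|/n}.
\]

\smallskip
\emph{Step 4: pair off the cells.}
For each shape, pair as many cells of $Y$ as possible with cells of $X$ of that shape. The paired cells cover a proportion $\sum_K\min\{p_X(K),p_Y(K)\}=1-\dTV(p_X,p_Y)$ of $Y$. Choose an isomorphism for each pair, and extend their union to a bijection $f\colon Y\to X$. Then $f(sy)=sf(y)$ whenever $y$ lies in a paired cell and $(s,y)$ is not cut. Thus
\[
d_S(X,Y)\le\frac{\#\{\text{cut pairs}\}}{n}+k\cdot\dTV(p_X,p_Y).
\]
Taking expectations proves the theorem, with $C=kM\sqrt{|P|}$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Part (1)]
Let $(X_\ell)$ and $(Y_\ell)$ satisfy \eqref{eq:same}. By Theorem~\ref{thm:ineq}, $\limsup d_S(X_\ell,Y_\ell)\le\beta(\Phi)$ for every $\Phi$. Since $\inf_\Phi\beta(\Phi)=0$, the sequence $(Y_\ell)$ is itself a solution for $(X_\ell)$. Now apply Lemma~\ref{lem:dictionary}.
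\end{proof}

\begin{remark}
BS-rigidity is also formulated in \cite{BLM22} uniformly over all $n$, and this form follows as well: for every $\eps>0$ there are $P$ and $\delta>0$ such that $\dTV(N_{X,P},N_{Y,P})<\delta$ implies $d_S(X,Y)<\eps$, for $X,Y$ as in Theorem~\ref{thm:ineq}.

That theorem covers all $n$ above some $n_0$. Enlarge $P$ to contain all words of length at most $2n_0$, which cannot decrease $\dTV$, and take $\delta\le1/n_0$. For $n\le n_0$, the hypothesis then forces $N_{X,P}=N_{Y,P}$, since their distance is a multiple of $1/n$. A subgroup of $F_S$ of index at most $n_0$ is generated by its elements of length at most $2n_0$. So each subgroup is the stabilizer of equally many points of $X$ and of $Y$, and $X\cong Y$.
\end{remark}

\begin{lemma}\label{lem:realize}
If $\Gamma$ is amenable and $\mu\in\IRS(\Gamma)$, there is an approximate action $X_\ell\to\mu$.
\end{lemma}

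\begin{proof}
Fix a finite $P\subseteq F_S$ and $\eta>0$. It suffices to find arbitrarily large finite $F_S$-sets $X$ with $\dTV(N_{X,P},N_{\mu,P})\le2\eta$. Let $Q\subseteq\Gamma$ be the image of the set of all suffixes of words in $P$, and choose $\Phi$ with $\sum_{\gamma\in Q}|\gamma\Phi\sd\Phi|\le\eta|\Phi|$.

For $H\le\Gamma$, let $Z_H=L_\Phi(H)\subseteq(\Gamma/H)\times\N$, where $H$ is the base point of $\Gamma/H$. Each $\pi(s)$ restricts to a partial permutation of $Z_H$. Extending these to permutations makes $Z_H$ an $F_S$-set of size $|\Phi|$.

By \eqref{eq:L}, all but at most $\eta|\Phi|$ points $z\in Z_H$ satisfy $Qz\subseteq Z_H$. On such a point, each word of $P$ acts as it does in $(\Gamma/H)\times\N$. The first coordinate of a uniform point of $Z_H$ is distributed as $gH$, with $g$ uniform in $\Phi$. Hence $N_{Z_H,P}$ is within $\eta$ of the law $\nu_H$ of $\pi^{-1}(gHg^{-1})\cap P$.

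Since $\mu$ is conjugation-invariant, $\int\nu_H\,d\mu(H)=N_{\mu,P}$. By the law of large numbers, for every large $t$ there are $H_1,\dots,H_t$ such that $\frac1t\sum_i\nu_{H_i}$ is within $\eta$ of $N_{\mu,P}$. Take $X=\bigsqcup_iZ_{H_i}$.
\end{proof}

\begin{proof}[Proof of Part (2)]
Suppose that $\Gamma$ is stable, and let $\mu\in\IRS(\Gamma)$. The approximate action $X_\ell\to\mu$ of Lemma~\ref{lem:realize} has a solution $(Z_\ell)$. By \eqref{eq:words}, $Z_\ell\to\mu$, so $\mu$ is co-sofic.

Suppose that $\Gamma$ is not stable. Then there are $\eps>0$ and an approximate action $(X_\ell)$ in which each $X_\ell$ is at distance at least $\eps$ from all $\Gamma$-sets of its size. Pass to a subsequence with $X_\ell\to\mu\in\IRS(\Gamma)$. If $\mu$ were co-sofic, Lemma~\ref{lem:resize} would give $\Gamma$-sets satisfying \eqref{eq:same}, and Part (1) would give a solution. So $\mu$ is not co-sofic.
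\end{proof}

\subsection{Proof of Corollary~\ref{cor:query}}
Take $\Phi$ of size $m$ with $\beta(\Phi)\le\eps/4$. The quantity $|\Phi|\beta(\Phi)$ is additive over the components of $\Phi$ in the right Cayley graph, so $\Phi$ is connected by minimality. After a left translation, $1\in\Phi$. We may therefore choose the words of $A$ in Section~\ref{sec:ineq} to have length less than $m$. The words of $P$ then have length at most $6m$, and $|P|\le9k^2m^6$ and $C\le2^{O(k^2m^6)}$.

If $n<(4C/\eps)^2$, read all $kn$ entries and answer exactly. Otherwise run the Local Statistics Matcher of \cite{BLM21}, as follows. Put $\delta=\eps/(8k)$, sample $t=\lceil2500\cdot2^{|P|}/\delta^2\rceil$ independent uniform points $x$, and let $\widehat N$ be the empirical law of $\Stab(x)\cap P$. This takes at most $6m|P|t$ queries. Accept if and only if $\dTV(\widehat N,N_{Y,P})\le\delta$ for some $\Gamma$-set $Y$ of size $n$.

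By Cauchy--Schwarz, $\E\,\dTV(\widehat N,N_{X,P})\le\frac12\sqrt{2^{|P|}/t}\le\delta/100$. So $\dTV(\widehat N,N_{X,P})\le\delta$ with probability at least $0.99$. On this event a $\Gamma$-set is accepted, and by Theorem~\ref{thm:ineq} an accepted $X$ satisfies $d_S(X,Y)\le\eps/4+2k\delta+\eps/4<\eps$. In both cases the number of queries is at most $\eps^{-2}2^{O(k^2m^6)}$.\qed

\subsection{Proof of Theorem~\ref{thm:tau}}\label{sec:tau}
Property $(\tau)$ provides $\kappa>0$ such that, for every finite $\Gamma$-set $\Omega$ and $v\in\ell^2(\Omega)$, the quantity $\max_{s\in S}\|sv-v\|$ is at least $\kappa$ times the distance from $v$ to the invariant vectors.

Let $X$ and $Z$ be finite $\Gamma$-sets with $X$ transitive and $|Z|<|X|$, and let $G\subseteq Z\times X$ be the graph of a function $f\colon Z\to X$. An orbit $O\subseteq Z\times X$ projects onto $X$ and onto an orbit $Z_0\subseteq Z$. So $|O|$ is a multiple of $|Z_0|$ that exceeds $|Z_0|$, and $|O\cap G|\le|Z_0|\le|O|/2$. The squared distance from $\mathbf 1_G$ to the invariant vectors is therefore
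\[
\sum_O|O\cap G|\Bigl(1-\frac{|O\cap G|}{|O|}\Bigr)\ge\frac{|Z|}2.
\]
Since $\|s\mathbf 1_G-\mathbf 1_G\|^2=2|\{z\mid f(sz)\ne sf(z)\}|$, some $s\in S$ satisfies
\begin{equation}\label{eq:tau}
|\{z\mid f(sz)\ne sf(z)\}|\ge\kappa^2|Z|/4.
\end{equation}

For Part (1), choose transitive finite $\Gamma$-sets with $|X_\ell|\to\infty$ and $X_\ell\to\mu$. Form an $F_S$-set $X'_\ell$ by erasing one point of $X_\ell$ from the cycle decompositions of the generators. Then $X'_\ell\to\mu$ and $\mu$ is co-sofic. If $\Gamma$ were BS-rigid, Lemmas~\ref{lem:dictionary} and~\ref{lem:resize} would give a solution $(Z_\ell)$ for $(X'_\ell)$. The resulting maps $Z_\ell\to X'_\ell\subseteq X_\ell$ contradict \eqref{eq:tau}.

For Part (2), soficity provides an asymptotic homomorphism with $d(f_\ell(\gamma),\id)\to1$ for all $\gamma\ne1$. If $\Gamma$ were stable, correcting it would show that $\Gamma$ is residually finite. Being infinite, $\Gamma$ would have infinitely many finite-index subgroups. This contradicts Part (1), because stable groups are BS-rigid.\qed

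\end{document}
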